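\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The exact law of points and lines configurations for random convex cyclic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve exactly the model formed by $n$ uniform points on a circle and the perpendicular bisectors of the sides of their convex hull. We give a product formula for the law of the whole configuration, and we express the distribution of the number of regions of each type through confluent hypergeometric functions. We also obtain sharp large deviation estimates and prove the central limit theorem conjectured by Melotti, Ramassamy and Th\'evenin.
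\end{abstract}

\section{Introduction}

Let $n\geq3$ and sample $n$ independent uniform points on the unit circle. The perpendicular bisectors of the sides of their convex hull cut the plane into $2n$ regions, each containing at most one point. Turning counterclockwise from the region that contains $1$, record the number of points in each region. This gives the \emph{occupancy word} $(v_1,\ldots,v_{2n})$, whose class under cyclic shifts and reversal is a \emph{bracelet}. The $i$th region has \emph{type} $v_i+v_{i+n}\in\{0,1,2\}$, and the first $n$ types form the \emph{signature}. What is the law of this random configuration?

The model is due to Melotti, Ramassamy and Th\'evenin~\cite{MRT}, who showed that a word can occur if and only if the letters $0$ and $2$ appear in its signature and alternate cyclically. On the probabilistic side, they computed the probability of one special bracelet for each $n$, and the mean number and mean total length of the regions of each type. They conjectured a central limit theorem and asked for more conceptual derivations of their compact formulas~\cite[Section~1.4]{MRT}.

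We show that these formulas come from an exact solution of the model. Subsection~\ref{subsec:law} describes the law of the configuration and Subsection~\ref{subsec:number} that of the number of regions of each type. Limit theorems, including the conjectured one, are stated in Subsection~\ref{subsec:asymptotic}. Subsection~\ref{subsec:discussion} relates our work to the literature and lists some questions.

\subsection{The law of the configuration}
\label{subsec:law}

We use the exponential spacing model of~\cite[Section~3.1]{MRT}. Call the points \emph{black dots} and their antipodes \emph{white dots}, so that the type of a region is the number of dots it contains. Unroll the circle and index the dots by $\Z$, dot $0$ being the first sampled point or its antipode according to a fair coin. Rescale lengths so that a half circle has an independent Gamma length $Y_n$ with mean and variance $n$. Let $\Gamma_i$ be the color of dot $i$, and let $T_i$ be the length of \emph{gap} $i$, which lies between dots $i-1$ and $i$. Then $T_1,\ldots,T_n$ are i.i.d.\ $\mathrm{Exp}(1)$, the colors $\Gamma_0,\ldots,\Gamma_{n-1}$ are uniform and independent of each other and of the $T_i$, and
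\[
T_{i+n}=T_i,\qquad \Gamma_{i+n}\neq\Gamma_i .
\]
This model also makes sense for $n=2$.

Let $d_i$ be the distance from dot $i$ to the nearest dot of the other color. The \emph{arrow} $D_i\in\{L,R\}$ tells whether that dot is on the left or on the right; we say that dot $i$ \emph{looks} left or right. Gap $i$ is \emph{mixed} if its endpoints have different colors and \emph{pure} otherwise. It is a \emph{couple} if $D_{i-1}D_i=RL$ and a \emph{peak} if $D_{i-1}D_i=LR$. The colors and arrows form the \emph{pattern}. It determines the bracelet: each couple lies in a region of type~$2$, each remaining dot lies in a region of type~$1$, and each peak contains a region of type~$0$ (see Lemma~\ref{lem:marks}).

Call a pattern \emph{admissible} if its arrows are not all equal and its couples are mixed. A \emph{ranking} of an admissible pattern is an ordered partition $(B_1,\ldots,B_p)$ of $\Z/n\Z$ such that:
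\begin{itemize}
\item the two dots of each couple form a block, and all other blocks are singletons;
\item dot $i-1$ comes before dot $i$ if $D_{i-1}D_i=LL$, and after it if $D_{i-1}D_i=RR$.
\end{itemize}
Put $A_j=B_j\cup\cdots\cup B_p$. For $A\subset\Z/n\Z$, define
\begin{align*}
r(A)={}&\#\{\text{mixed gaps with at least one endpoint in }A\}\\
&+\#\{\text{pure gaps with exactly one endpoint in }A\}.
\end{align*}
Finally, let $\omega_i=\max(d_{i-1},d_i)$ if gap $i$ is mixed and $\omega_i=|d_i-d_{i-1}|$ if it is pure.

\begin{theorem}
\label{thm:law}
Almost surely the pattern is admissible, and sorting the dots by increasing $d_i$ gives a ranking of it. The probability of a given admissible pattern together with a given ranking is
\[
\frac1{2^n}\prod_{j=1}^p\frac1{r(A_j)}.
\]
Given the pattern and the ranking, let $d(B_j)$ be the value of $d$ on $B_j$, with $d(B_0)=0$. Then the increments $d(B_j)-d(B_{j-1})$ are independent exponential variables of rates $r(A_j)$. Moreover $T_i=\omega_i+E_i$, where $E_i=0$ if gap $i$ is not a peak, and the $E_i$ attached to the peaks are i.i.d.\ $\mathrm{Exp}(1)$ and independent of the increments.
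\end{theorem}

Thus the probability of every bracelet is an explicit sum of products, and the lengths of all regions are described as well. The sum can be evaluated with polynomially many operations (Remark~\ref{rem:poly}), whereas the method of~\cite{MRT} needs exponentially many integrals.

\subsection{The number of regions of each type}
\label{subsec:number}

Let $G_n$ be the number of letters $2$ in the signature, that is, the number of couples in a period. The numbers of regions of types $0$, $1$ and $2$ are $2G_n$, $2n-4G_n$ and $2G_n$. We write
\[
\M(a,b,x)=\sum_{j\geq0}\frac{a(a+1)\cdots(a+j-1)}{\Gamma(b+j)}\,\frac{x^j}{j!}
\]
for the regularized Kummer function~\cite[Chapter~13]{DLMF}. For complex $z$ and $y$, set $\kappa=\frac z2\sqrt{1-y}$ and
\[
\psi_\pm(q)=e^{-\kappa q}\,\M\Big(2-\frac z2\pm\kappa,\ 4-z,\ 2\kappa q\Big).
\]
By Kummer's transformation $\M(a,b,x)=e^x\M(b-a,b,-x)$, these functions are even in $\kappa$. Hence the following two functions are entire in $(z,y)$:
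\begin{align*}
\Phi_-(z,y)&=(3-z)\psi_-(1)+\psi_-'(1),\\
\Phi_+(z,y)&=(1-z)\big((3-z)\psi_+(1)+\psi_+'(1)\big)+2\kappa^2\psi_+(1).
\end{align*}
Both equal $\frac12$ at $z=0$. Our main result is the following.

\begin{theorem}
\label{thm:main}
For every $y\in\mathbb C$ and all small enough $z$,
\begin{equation}
\label{eq:main}
z+\sum_{n\geq2}\E\big[y^{G_n}\big]\frac{z^n}{n}=\log\frac{\Phi_-(z,y)}{\Phi_+(z,y)}.
\end{equation}
Moreover, for every $n\geq2$,
\begin{equation}
\label{eq:zeros}
\E\big[y^{G_n}\big]=\sum_{\Phi_+(\zeta,y)=0}\zeta^{-n}-\sum_{\Phi_-(\zeta,y)=0}\zeta^{-n},
\end{equation}
where zeros are counted with multiplicity and both sums converge absolutely.
\end{theorem}

Expanding~\eqref{eq:main} at $y=1$ gives all the moments of $G_n$. The first one is known from~\cite{MRT}, and the second is as follows.

\begin{corollary}
\label{cor:var}
For every $n\geq4$, we have $\E[G_n]=\frac n4(1+3^{2-n})$ and
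\[
\Var G_n=\frac{11n}{192}-\frac{n(2n-3)}{16\cdot3^{n-2}}+\frac{n}{192\cdot5^{n-4}}-\frac{n^2}{16\cdot9^{n-2}}.
\]
\end{corollary}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & 3 & 4 & 5 & 6\\
\hline
$\P(G_n=1)$ & 1 & 8/9 & 19/27 & 343/675\\
$\P(G_n=2)$ & 0 & 1/9 & 8/27 & 314/675\\
$\P(G_n=3)$ & 0 & 0 & 0 & 2/75\\
\hline
\end{tabular}
\caption{The law of $G_n$ for small $n$.}
\end{table}

\subsection{Asymptotic results}
\label{subsec:asymptotic}

A single zero dominates in~\eqref{eq:zeros}. This yields an equivalent of the individual probabilities, also far from the mean.

\begin{theorem}
\label{thm:sharp}
For $y>0$, the function $\Phi_+(\cdot,y)$ has a smallest positive zero $\rho(y)$, which lies in $(0,2)$. The function $\varphi(u)=-\log\rho(e^u)$ is real analytic, $\varphi''>0$, and $\varphi'$ maps $\R$ onto $(0,\frac12)$, with $\varphi'(0)=\frac14$ and $\varphi''(0)=\frac{11}{192}$. Uniformly for $k/n$ in a compact subset of $(0,\frac12)$,
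\[
\P(G_n=k)=\frac{e^{n\varphi(u)-ku}}{\sqrt{2\pi n\varphi''(u)}}\Big(1+O\Big(\frac1n\Big)\Big),\qquad\text{where }\varphi'(u)=\frac kn .
\]
\end{theorem}

We next describe the fluctuations along the circle, in the notation of~\cite{MRT}. Let $F^k_x$ be the number of letters $k$ among the first $\lfloor x\rfloor$ letters of the signature. Give the circle total length $1$, and let $h_{k,n}(t)$ and $\ell_{k,n}(t)$ be the number and total length of the regions of type~$k$ contained in the arc from $1$ to $e^{2i\pi t}$. By central symmetry it is enough to take $t\leq\frac12$. We put $L_{k,n}=\ell_{k,n}(1)$, up to the region containing $1$, which we include in $L_{k,n}$ if it has type~$k$. By~\cite[Section~1.2]{MRT}, $\E[L_{k,n}]\to\mu_k$, where $(\mu_0,\mu_1,\mu_2)=(\frac18,\frac12,\frac38)$.

\begin{theorem}
\label{thm:clt}
There are a centered three-dimensional Brownian motion $(W,Z^0,Z^2)$, with positive definite covariance and $\Var W_1=\frac{11}{192}$, and an independent standard Brownian bridge $\beta$, such that the following hold jointly in distribution, for the $J_1$ topology on functions of $x\in[0,1]$:
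\begin{itemize}
\item[(i)] $\displaystyle\frac1{\sqrt n}\Big(F^0_{xn}-\frac{xn}4,\,F^1_{xn}-\frac{xn}2,\,F^2_{xn}-\frac{xn}4\Big)\longrightarrow(W_x,-2W_x,W_x)$;
\item[(ii)] $\displaystyle\frac1{\sqrt n}\Big(h_{0,n}(\tfrac x2)-\frac{xn}4,\,h_{1,n}(\tfrac x2)-\frac{xn}2,\,h_{2,n}(\tfrac x2)-\frac{xn}4\Big)$

$\displaystyle\qquad\longrightarrow\Big(W_x+\frac{\beta_x}4,\,-2W_x+\frac{\beta_x}2,\,W_x+\frac{\beta_x}4\Big)$;
\item[(iii)] $\displaystyle2\sqrt n\Big(\ell_{k,n}(\tfrac x2)-\mu_k\frac x2\Big)\longrightarrow Z^k_x$ for $k\in\{0,1,2\}$, where $Z^1=-Z^0-Z^2$.
\end{itemize}
\end{theorem}

Item (i) is the analogue for random points of the theorem proved in~\cite{MRT} for uniform realizable words, and settles the conjecture made there.

\subsection{Discussion of the results and open questions}
\label{subsec:discussion}

\begin{itemize}
\item A couple is a pair of mutual nearest neighbors between two point sets, known in computer vision as best buddies~\cite{ODX}. With one color instead of two, the problem reduces to uniform permutations, and Bahad{\i}r and Ceyhan~\cite{BC} found the variance and a recursion for the law on an interval. Theorem~\ref{thm:law} identifies what replaces the uniform permutation for two colors. We do not know of an earlier exact distribution in that case.
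\item The dots, the arrows and their relation to the types come from~\cite{MRT}. Marking occurrences, as we do in Section~\ref{sec:number}, is the idea of the cluster method~\cite{GJ}. Traces of integral operators were used to count cyclic permutation patterns by Elkies~\cite{Elk} and Ehrenborg~\cite{Ehr}, the latter building on~\cite{EKP}. Determinants of kernels of the form $f(\min)g(\max)$ are classical~\cite{GK}. The model is solvable because marking couples produces such a kernel, and the associated differential equation has a Morse potential.
\item Gaussian limits for local geometric statistics are accessible by general methods, see for instance~\cite{PP}, and Section~\ref{sec:clt} uses a standard approximation argument. The constant $\frac{11}{192}$ and Theorem~\ref{thm:sharp} come from the exact solution.
\item The covariances involving $Z^0$ and $Z^2$ are obtained only as convergent series. We have not found a closed form for the joint generating function of the numbers and lengths of the regions.
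\end{itemize}

\subsection*{Organization of the paper}
Theorem~\ref{thm:law} is proved in Section~\ref{sec:law}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:var} in Section~\ref{sec:number}. Section~\ref{sec:sharp} locates the dominant zero and establishes Theorem~\ref{thm:sharp}. Section~\ref{sec:clt} contains the proof of Theorem~\ref{thm:clt}.

\section{Patterns and rankings}
\label{sec:law}

We first locate the bisectors among the dots, then prove Theorem~\ref{thm:law} by a change of variables.

\subsection{Reading the regions from the arrows}

Let $d_i^-$ and $d_i^+$ be the distances from dot $i$ to the first dot of the other color on its left and on its right. They are almost surely distinct, and $d_i=\min(d_i^-,d_i^+)$. We have
\begin{equation}
\label{eq:rec}
\begin{cases}
d_i^-=d_{i-1}^-+T_i,\quad d_{i-1}^+=d_i^++T_i&\text{if gap $i$ is pure,}\\
d_i^-=d_{i-1}^+=T_i&\text{if gap $i$ is mixed.}
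\end{cases}
\end{equation}
The bisectors meet the circle at the midpoints of successive black dots and of successive white dots. We call these midpoints \emph{marks}. The next lemma is a quantitative form of results in~\cite[Section~2.1]{MRT}.

\begin{lemma}
\label{lem:marks}
Measured from dot $i-1$, the marks in gap $i$ are the following.
\begin{itemize}
\item If the gap is pure: $T_i/2$, and also $(T_i+d_i-d_{i-1})/2$ if it is a peak.
\item If the gap is mixed: $(T_i-d_{i-1})/2$ if $D_{i-1}=L$, and $(T_i+d_i)/2$ if $D_i=R$.
\end{itemize}
Couples are mixed and contain no mark, peaks contain two marks, and the other gaps contain one.
\end{lemma}

\begin{proof}
Each color has one candidate mark, the midpoint of its two dots that surround the gap. In a pure gap the candidates are $T_i/2$ and $(T_i+d_i^+-d_{i-1}^-)/2$. In a mixed gap they are $(T_i-d_{i-1}^-)/2$ and $(T_i+d_i^+)/2$. By~\eqref{eq:rec}, they lie in $(0,T_i)$ exactly under the stated conditions. A pure couple would give $d_i^+<d_{i-1}^+<d_{i-1}^-<d_i^-<d_i^+$, which is impossible.
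\end{proof}

This gives the description of the regions stated in Subsection~\ref{subsec:law}. Since couples and peaks alternate, so do the types $2$ and $0$.

\subsection{The product formula}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Fix the colors, an event of probability $2^{-n}$. Going through the cases in~\eqref{eq:rec}, we find that
\begin{equation}
\label{eq:cone}
\begin{array}{lll}
D_{i-1}D_i=LL&\Longrightarrow&d_{i-1}<d_i\text{ and }T_i=\omega_i,\\
D_{i-1}D_i=RR&\Longrightarrow&d_{i-1}>d_i\text{ and }T_i=\omega_i,\\
D_{i-1}D_i=RL&\Longrightarrow&d_{i-1}=d_i\text{ and }T_i=\omega_i,\\
D_{i-1}D_i=LR&\Longrightarrow&T_i>\omega_i.
\end{array}
\end{equation}
As $d$ is periodic, the arrows cannot all be equal. So the pattern is admissible.

Conversely, take an admissible pattern and positive periodic sequences $d$ and $T$ satisfying~\eqref{eq:cone}. Place dots with spacings $T$ and compute $d^\pm$ from them. We claim that $d_i^-=d_i$ if $D_i=L$ and $d_i^->d_i$ if $D_i=R$. If gap $i$ is mixed, then $d_i^-=T_i$ and the claim can be read from~\eqref{eq:cone}. If it is pure, we use induction from the previous mixed gap:
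\begin{itemize}
\item for $LL$, we have $d_i^-=d_{i-1}+T_i=d_i$;
\item for $RR$, we have $d_i^->d_{i-1}^->d_{i-1}>d_i$;
\item for $LR$, we have $d_i^-=d_{i-1}+T_i>d_i$.
\end{itemize}
The symmetric claim holds for $d_i^+$. Hence these dots have the prescribed arrows and distances.

The spacings that give a fixed pattern are therefore parametrized by the values of $d$ on the blocks, subject to the inequalities in~\eqref{eq:cone}, and by the numbers $E_i=T_i-\omega_i>0$ at the peaks. Up to a null set, this domain is the disjoint union of one cone for each ranking.

On each cone the parametrization is linear. Match each couple with its own gap, each other dot with the adjacent gap on the side where it looks, and each $E_i$ with gap $i$. This matches the $n$ parameters with the $n$ gaps. If we list the blocks in the order of the ranking, followed by the $E_i$, the matrix of the parametrization is triangular with ones on the diagonal. So the Jacobian is $1$.

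It remains to express the density $e^{-\sum T_i}$. The number $\omega_i$ is the measure of the set of $x>0$ for which gap $i$ is counted by $r(\{l:d_l>x\})$. Thus
\[
\sum_{i=1}^nT_i=\sum_{j=1}^pr(A_j)\big(d(B_j)-d(B_{j-1})\big)+\sum_{i\text{ peak}}E_i.
\]
The increments and the $E_i$ range freely over $(0,\infty)$, and the theorem follows.
\end{proof}

\begin{remark}
Consider the bracelet $b_n$ of $(1,0,1,\ldots,1,0,\ldots,0)$. By~\cite[Section~3.2]{MRT}, once its unique couple is placed at gap $1$ with dot $0$ black, it arises from the four patterns in which dots $2,\ldots,n-1$ share the same color and arrow. Each has a single ranking. The product of the $r(A_j)$ is $2^{n-2}$ if these dots are white and $3\cdot2^{n-2}$ if they are black. We recover at once
\[
\P(b_n)=2n\cdot2^{-n}\cdot2\Big(1+\frac13\Big)2^{2-n}=\frac{n}{3\cdot2^{2n-6}}.
\]
\end{remark}

\begin{remark}
\label{rem:poly}
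A bracelet has at most $4n$ words starting at a region of type~$2$. Such a word fixes the pattern, up to the order of the two colors in each couple. By the proof above, the probability of a pattern is $2^{-n}$ times the integral of $\prod_ie^{-\omega_i}$ over the $d$ allowed by~\eqref{eq:cone}. Integrate the $d_i$ from left to right, summing over the colors of each couple when it is passed. Each partial result depends on two colors, on the first distance $s$ and on the current distance $t$. On $\{s<t\}$ and on $\{s>t\}$, it is a rational combination of terms $s^at^be^{-cs-et}$ with integer parameters of size $O(n)$, since each step changes these sizes by a bounded amount. So the probability of any bracelet can be computed with polynomially many arithmetic operations.
\end{remark}

\section{The law of the number of couples}
\label{sec:number}

In Subsection~\ref{subsec:kernel} we write the left-hand side of~\eqref{eq:main} in terms of two Fredholm determinants. These are evaluated in Subsection~\ref{subsec:det}, and the moments are extracted in Subsection~\ref{subsec:moments}.

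All operators act on $L^2((0,\infty),e^{-t}\dd t)$. For a bounded continuous kernel $K$, put
\[
\tau_k(K)=\int K(t_1,t_2)K(t_2,t_3)\cdots K(t_k,t_1)\prod_{j=1}^ke^{-t_j}\dd t_j .
\]
The Fredholm determinant is the entire function
\[
\det(1-wK)=\sum_{k\geq0}(-w)^k\int_{t_1<\cdots<t_k}\det\big(K(t_i,t_j)\big)_{i,j\leq k}\prod_{j=1}^ke^{-t_j}\dd t_j .
\]
It is multiplicative, and it equals $\exp(-\sum_{k\geq1}w^k\tau_k(K)/k)$ for small $w$. We refer to~\cite[Chapter~24]{Lax} and~\cite{Sim} for these facts.

\subsection{Marking couples}
\label{subsec:kernel}

A \emph{stretch} consists of a mixed gap of length $s$, followed by $m\geq0$ inner dots, followed by a mixed gap of length $t$. Its kind $\epsilon$ is $=$ if the two colors appear in the same order in both end gaps, and $\neq$ otherwise. Since each end gap contains both colors, the arrows of all dots other than the first and the last are determined inside the stretch. We call the stretch \emph{good} if its second dot looks left and its next-to-last dot looks right.

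Let the $m+1$ spacings between the end gaps be i.i.d.\ $\mathrm{Exp}(1)$, and define
\[
K_m^\epsilon(s,t)=2^{-m-2}\sum_{\text{colorings of the inner dots}}\P(\text{the stretch is good}).
\]
For $0<z<1$, set $K^\epsilon=\sum_mz^{m+2}K_m^\epsilon$ and $K_\pm=K^=\pm K^{\neq}$. These kernels are bounded and continuous. Let $\Delta_\pm(z,y)=\det(1-(y-1)K_\pm)$.

\begin{lemma}
\label{lem:trace}
For $0<z<1$ and $y$ close to $1$, the left-hand side of~\eqref{eq:main} equals
\[
\log\frac{\Delta_-(z,y)}{(1-z)\Delta_+(z,y)}.
\]
\end{lemma}

\begin{proof}
Let $k\geq1$. By invariance under shifts of the indices, $\frac kn\E\binom{G_n}k$ is the mean number of sets of $k$ couples that contain gap $1$. Two couples never share a dot. Such a set therefore cuts a period into $k$ stretches, with $m_1,\ldots,m_k$ inner dots and $\sum(m_j+2)=n$.

Given $k$ mixed gaps without common dots, they are all couples if and only if the $k$ stretches are good. Given the colors and the lengths of the $k$ gaps, these events are independent. Each coloring has probability $2^{-n}=\prod2^{-m_j-2}$. Colors are exchanged after one period, so an odd number of stretches have kind $\neq$, and there are two choices for the colors of gap $1$. Twice the sum over odd sequences of kinds is the difference of the products of the $K_+$ and of the $K_-$. Hence
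\[
\sum_{n\geq2}\E\binom{G_n}k\frac{z^n}n=\frac{\tau_k(K_+)-\tau_k(K_-)}k .
\]
Multiply by $(y-1)^k$, sum over $k\geq1$, and add $z+\sum_{n\geq2}z^n/n=-\log(1-z)$.
\end{proof}

From now on we write $\lambda=z/2$, $\alpha=1-\lambda$ and $c=3-z$.

\begin{lemma}
\label{lem:kernel}
We have $K_\pm(s,t)=\lambda^2e^{-\alpha(s+t)}X_\pm(\min(s,t))$, where
\[
X_\pm(u)=\frac{e^{(1-z)u}}{1-z}\pm\Big(\frac{e^{2\alpha u}-1}{\alpha}+\frac1{1-z}\Big).
\]
In particular $X_+(0)=\frac2{1-z}$, $X_-(0)=0$ and $X_\pm'(u)=e^{cu}(e^{-2u}\pm2e^{-u})$.
\end{lemma}

\begin{proof}
Say the first gap is black then white, and let $x$ be the distance between the two end gaps. Suppose that black and white inner dots are allowed in sets of lengths $x_b$ and $x_w$. Summing over their number, colors and positions gives the weight $\lambda^2e^{-x+\lambda(x_b+x_w)}\dd x$.

For kind $=$, goodness forbids black dots within distance $s$ after the first gap and white dots within distance $t$ before the last gap. The dots of the end gaps comply if and only if $x>\max(s,t)$. So
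\[
K^=(s,t)=\lambda^2\int_{\max(s,t)}^\infty e^{-x+\lambda(x-s)+\lambda(x-t)}\dd x .
\]
For kind $\neq$, both zones forbid black dots, and the end gaps comply if and only if $x+t>s$ and $x+s>t$. So
\[
K^{\neq}(s,t)=\lambda^2\int_{|s-t|}^\infty e^{-x+\lambda x+\lambda\max(x-s-t,0)}\dd x .
\]
Evaluating the two integrals gives the two terms of $X_\pm$.
\end{proof}

\subsection{Evaluating the determinants}
\label{subsec:det}

\begin{lemma}
\label{lem:det}
Let $0<z<1$. Define $g_\pm(q)=\sum_{j\geq0}g_jq^j$ by $g_{-1}=0$, $g_0=1$ and
\begin{equation}
\label{eq:g}
j(j+c)g_j=\kappa^2(\pm2g_{j-1}+g_{j-2}).
\end{equation}
Then $g_\pm=\Gamma(c+1)\psi_\pm$ and
\begin{equation}
\label{eq:delta}
\Delta_\pm=g_\pm(1)+\frac{g_\pm'(1)}c+\frac{\kappa^2X_\pm(0)}c\,g_\pm(1).
\end{equation}
Consequently $\Delta_-=\Gamma(c)\Phi_-$ and $(1-z)\Delta_+=\Gamma(c)\Phi_+$.
\end{lemma}

\begin{proof}
We omit the index $\pm$. For $t_1<\cdots<t_k$, subtracting consecutive rows gives
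\[
\det\big(X(\min(t_i,t_j))\big)=X(t_1)\prod_{j=2}^k\big(X(t_j)-X(t_{j-1})\big).
\]
Since $(1-y)\lambda^2=\kappa^2$ and $1+2\alpha=c$, we obtain
\[
\Delta=1+\sum_{k\geq1}\kappa^{2k}\int_{t_1<\cdots<t_k}X(t_1)\prod_{j=2}^k\big(X(t_j)-X(t_{j-1})\big)\prod_{j=1}^ke^{-ct_j}\dd t_j .
\]
Write each difference, as well as $X(t_1)-X(0)$, as an integral of $X'$. Introduce
\[
(If)(t)=\int_t^\infty e^{-cs}\int_s^\infty X'(u)f(u)\dd u\dd s,\qquad\chi=\sum_{k\geq0}\kappa^{2k}I^k\Big(\frac{e^{-ct}}c\Big).
\]
Then
\[
\Delta=1+\kappa^2\int_0^\infty X'(u)\chi(u)\dd u+\kappa^2X(0)\chi(0)=-\chi'(0)+\kappa^2X(0)\chi(0).
\]
By Lemma~\ref{lem:kernel}, $I$ sends $e^{-(c+j)t}$ to
\[
\frac{\pm2e^{-(c+j+1)t}}{(j+1)(c+j+1)}+\frac{e^{-(c+j+2)t}}{(j+2)(c+j+2)}.
\]
So all the series converge absolutely and $\chi(t)=e^{-ct}g(e^{-t})/c$, with $g$ given by~\eqref{eq:g}. This proves~\eqref{eq:delta}.

The recursion~\eqref{eq:g} says that $qg''+(c+1)g'=\kappa^2(q\pm2)g$. For $\kappa\neq0$, the substitution $g(q)=e^{-\kappa q}f(2\kappa q)$ turns this into Kummer's equation
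\[
xf''+(c+1-x)f'-\Big(\frac{c+1}2\pm\kappa\Big)f=0 .
\]
Its only power series solution with $f(0)=1$ is $\Gamma(c+1)\M(\frac{c+1}2\pm\kappa,c+1,x)$. The case $\kappa=0$ is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:trace} and~\ref{lem:det} give~\eqref{eq:main} for small $z>0$ and $y$ near $1$. The Taylor coefficients in $z$ of both sides are entire in $y$, so the identity holds for every $y$.

For~\eqref{eq:zeros}, fix $y$. Let $R\geq2$ be an integer and let $|a|,|b|,|x|\leq R$. Since $|a(a+1)\cdots(a+j-1)|\leq2^{R+j}j!$, we have
\[
|\M(a,b,x)|\leq2^R\sum_{j\geq0}\frac{(2R)^j}{|\Gamma(b+j)|}.
\]
The terms with $j\leq10R$ are at most $e^{O(R\log R)}$, and the later ones decrease geometrically. Using Cauchy's estimate for $\psi_\pm'$, we see that $\Phi_\pm(\cdot,y)$ has order at most $1$. By Hadamard's theorem, it is of the form $\frac12e^{Az}\prod_\zeta(1-z/\zeta)e^{z/\zeta}$ with $\sum|\zeta|^{-2}<\infty$. Taking logarithms in~\eqref{eq:main} and comparing coefficients gives~\eqref{eq:zeros}.
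\end{proof}

\subsection{Moments}
\label{subsec:moments}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
By~\eqref{eq:g},
\begin{align*}
g_\pm(q)&=1+\kappa^2\Big(\frac{\pm2q}{c+1}+\frac{q^2}{2(c+2)}\Big)+O(\kappa^4),\\
g_\pm(1)+\frac{g_\pm'(1)}c&=1+\frac{\kappa^2}c\sum_{j\geq0}g_j\Big(\frac{\pm2}{j+1}+\frac1{j+2}\Big).
\end{align*}
Hence $\Delta_\pm=1+e_1^\pm\kappa^2+e_2^\pm\kappa^4+O(\kappa^6)$, with $e_1^-=-\frac3{2c}$, $e_1^+=\frac3{2c}+\frac1{c-2}$ and
\[
e_2^+-e_2^-=\frac4{3c(c+1)}+\frac2{3c(c+2)}+\frac1{c(c-2)}\Big(\frac4{c+1}+\frac1{c+2}\Big).
\]
We insert this in Lemma~\ref{lem:trace}, with $\kappa^2=-(y-1)z^2/4$. The coefficients of $y-1$ and $(y-1)^2$ are, after a partial fraction decomposition,
\begin{align*}
\sum_n\E[G_n]\frac{z^n}n&=\frac{z^2}4\Big(\frac1{1-z}+\frac3{3-z}\Big),\\
\sum_n\E\binom{G_n}2\frac{z^n}n&=\frac{z^4}{16}\Big(\frac1{2(1-z)^2}-\frac1{24(1-z)}-\frac1{6(3-z)}+\frac5{24(5-z)}\Big).
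\end{align*}
It remains to use $\Var G_n=2\E\binom{G_n}2+\E[G_n]-\E[G_n]^2$.
\end{proof}

\section{Sharp asymptotics}
\label{sec:sharp}

The kernels $K_\pm$ enter with the weight $y-1$, which is not always positive. To locate the zeros of $\Phi_\pm$, we pass to stretches between consecutive couples, which carry the weight $y$. The link between the two relies on the following evaluation.

\begin{lemma}
\label{lem:zero}
We have $\Phi_\pm(z,0)=e^{\mp z/2}/(2\Gamma(2-z))$. In particular these functions do not vanish for $|z|<2$.
\end{lemma}

\begin{proof}
Take $0<z<1$, $\kappa=z/2$ and $b=2-z$. Euler's integral
\[
\M(b,b+2,x)=\frac1{\Gamma(b)}\int_0^1e^{xs}s^{b-1}(1-s)\dd s
\]
gives $\Gamma(b)q^c\psi_-(q)=e^{-zq/2}\int_0^qe^{zs}s^{b-1}(q-s)\dd s$. Differentiating at $q=1$,
\[
\Gamma(b)\Phi_-(z,0)=\frac{e^{-z/2}}2\int_0^1e^{zs}(bs^{b-1}+zs^b)\dd s=\frac{e^{z/2}}2 .
\]
Since $G_n\geq1$, Equation~\eqref{eq:main} at $y=0$ reads $\Phi_-=e^z\Phi_+$. The result extends to all $z$ by analyticity.
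\end{proof}

\subsection{The dominant zero}

Define $V_m^\epsilon$ like $K_m^\epsilon$, with the additional requirement that no two inner dots form a couple. Put $V_\pm(z)=\sum_mz^{m+2}(V_m^=\pm V_m^{\neq})$. Reflecting a stretch shows that each $V_m^\epsilon$ is symmetric. We have $V_0^=(s,t)=\frac14e^{-\max(s,t)}$, and giving all inner dots the color of the second dot shows that
\begin{equation}
\label{eq:lower}
V_m^{\neq}(s,t)\geq2^{-m-2}e^{-|s-t|}\qquad\text{for all }m\geq0 .
\end{equation}

We use the regularized determinant $\det_2$, see~\cite[Chapter~9]{Sim}. It is analytic on Hilbert--Schmidt operators, $\det_2(1-A)$ vanishes exactly when $1$ is an eigenvalue of $A$, and $\det(1-A)=e^{-\tau_1(A)}\det_2(1-A)$ for bounded continuous kernels.

\begin{lemma}
\label{lem:V}
The series $V_\pm(z)$ converge in Hilbert--Schmidt norm for $|z|<2$. On this disc, $\Phi_\pm(z,y)$ is the product of $\det_2(1-yV_\pm(z))$ and of an analytic function without zeros.
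\end{lemma}

\begin{proof}
Let $0<z<1$. Cutting a good stretch at its first inner couple, if there is one, gives $K_\pm=V_\pm+V_\pm K_\pm$. Hence $(1-yV_\pm)(1+K_\pm)=1-(y-1)K_\pm$, and by Lemma~\ref{lem:det},
\begin{equation}
\label{eq:detV}
\det(1-yV_\pm(z))=\frac{\Phi_\pm(z,y)}{\Phi_\pm(z,0)} .
\end{equation}
By Lemma~\ref{lem:zero}, the right-hand side is analytic for $|z|<2$. Expanding its logarithm in $y$ shows that $\tau_1(V_\pm(z))$ and $\tau_2(V_\pm(z))$ extend analytically to this disc. So the Taylor series of $\tau_2(V_+(z))$ converges at every $r\in(0,2)$.

By symmetry and monotone convergence, its sum is the squared Hilbert--Schmidt norm of $V_+(r)$. All the $V_m^\epsilon$ are nonnegative, so $r^{m+2}V_m^\epsilon$ has at most this norm, which proves the first assertion. The second follows from~\eqref{eq:detV} by analytic continuation.
\end{proof}

For $0<r<2$, the kernel $V_+(r)$ is symmetric and positive. By Jentzsch's theorem~\cite[Section~V.6]{Sch}, its operator norm $\Lambda(r)$ is a simple eigenvalue with a positive unit eigenfunction $f_r$, and all other eigenvalues have smaller modulus. Being simple, $\Lambda$ is analytic, and
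\[
\Lambda'(r)=\langle f_r,V_+'(r)f_r\rangle>0 .
\]
Clearly $\Lambda(r)\to0$ as $r\to0$, and~\eqref{eq:lower} shows that $\Lambda(r)\to\infty$ as $r\to2$. So for each $y>0$ there is a unique $\rho(y)\in(0,2)$ with $y\Lambda(\rho(y))=1$. The next lemma shows that this agrees with the definition in Theorem~\ref{thm:sharp}.

\begin{lemma}
\label{lem:dominant}
For $y>0$, $\rho(y)$ is a simple zero of $\Phi_+(\cdot,y)$. If $y\in\mathbb C\setminus\{0\}$, $|z|\leq\rho(|y|)$ and $\Phi_\pm(z,y)=0$, then the sign is $+$, $y>0$ and $z=\rho(y)$.
\end{lemma}

\begin{proof}
Near $z=\rho(y)$, splitting off the simple eigenvalue writes $\det_2(1-yV_+(z))$ as $1-y\Lambda(z)$ times a nonvanishing analytic function. As $\Lambda'>0$, the zero is simple.

For the second statement put $r=\rho(|y|)$. By Lemma~\ref{lem:V}, there is $f\neq0$ with $f=yV_\pm(z)f$. Since $|V_\pm(z)(s,t)|\leq V_+(r)(s,t)$, we get $|f|\leq|y|V_+(r)|f|$. Both sides have the same scalar product with $f_r$, so they are equal. Hence $|f|>0$ and $|V_\pm(z)(s,t)|=V_+(r)(s,t)$ almost everywhere.

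The kernels $V_0^=$, $V_0^{\neq}$ and $V_1^{\neq}$ are positive. Equality in the triangle inequality thus forces $|z|=r$, and forces $z^2$, $\pm z^2$ and $\pm z^3$ to have the same argument. So the sign is $+$ and $z=r$. Finally $1/y$ is an eigenvalue of $V_+(r)$ of modulus $\Lambda(r)$, so $y>0$.
\end{proof}

\subsection{Probabilities of individual values}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first study $\varphi$. Let $\Theta(v)=\log\Lambda(e^v)$ for $v<\log2$. Fix $v_0$ and put $f=f_{e^{v_0}}$. Then
\[
\Theta(v)\geq\log\langle f,V_+(e^v)f\rangle=\log\sum_{m\geq0}p_me^{(m+2)v},
\]
with equality at $v_0$, where all the $p_m$ are positive by~\eqref{eq:lower}. The right-hand side has positive second derivative, hence $\Theta''(v_0)>0$.

As $v\to-\infty$, the convex function $\Theta(v)-2v$ has a finite limit, so $\Theta'\to2$. As $v\to\log2$, we have $\Theta\to\infty$, so $\Theta'\to\infty$. From $\Theta(-\varphi(u))=-u$ we get
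\[
\varphi'=\frac1{\Theta'},\qquad\varphi''=\frac{\Theta''}{(\Theta')^3}>0,
\]
with $\Theta'$ and $\Theta''$ evaluated at $-\varphi(u)$. So $\varphi'$ maps $\R$ onto $(0,\frac12)$.

Now let $u$ range over a compact interval and let $y=e^{u+i\theta}$. By~\eqref{eq:main},
\[
\E[y^{G_n}]=\frac1{2i\pi}\oint\Big(\frac{\partial_z\Phi_-}{\Phi_-}-\frac{\partial_z\Phi_+}{\Phi_+}\Big)\frac{\dd z}{z^n},
\]
where the contour is a small circle around $0$. We enlarge it slightly beyond the radius $\rho(e^u)$. By Lemma~\ref{lem:dominant} and compactness, it crosses only the continuation of the simple zero $\rho$ when $\theta$ is small, and no zero when $\theta$ is bounded away from $0$. So for every small $\theta_0>0$ there is $\delta>0$ such that, uniformly in $u$,
\begin{equation}
\label{eq:quasi}
\E\big[e^{(u+i\theta)G_n}\big]=e^{n\varphi(u+i\theta)}\mathbf 1_{\{|\theta|\leq\theta_0\}}+O\big(e^{n\varphi(u)-\delta n}\big),\qquad|\theta|\leq\pi .
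\end{equation}
Differentiating near $0$ by Cauchy's formula and comparing with Corollary~\ref{cor:var} gives $\varphi'(0)=\frac14$ and $\varphi''(0)=\frac{11}{192}$.

Finally, choose $u$ with $\varphi'(u)=k/n$ and apply~\eqref{eq:quasi} in
\[
\P(G_n=k)=\frac{e^{-ku}}{2\pi}\int_{-\pi}^\pi\E\big[e^{(u+i\theta)G_n}\big]e^{-ik\theta}\dd\theta .
\]
We have $n\varphi(u+i\theta)-ik\theta=n\varphi(u)-\frac n2\varphi''(u)\theta^2+O(n|\theta|^3)$, and $\varphi''$ is bounded below on compact sets. For $\theta_0$ small enough, Laplace's method gives the stated formula. The cubic term is odd in $\theta$, so the relative error is $O(1/n)$.
\end{proof}

\section{Fluctuations along the circle}
\label{sec:clt}

We prove an invariance principle for dots on a line, identify its covariance with the help of the previous sections, and return to the circle.

\subsection{Dots on a line}

Let $(T_i,\Gamma_i)_{i\in\Z}$ be i.i.d., with independent $\mathrm{Exp}(1)$ spacings and uniform colors. Arrows, marks and regions are defined as before, and Lemma~\ref{lem:marks} still holds. Let $T_i^{(k)}$ be the length of the part of gap $i$ covered by regions of type~$k$. Set
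\[
\xi_i=\Big(\mathbf 1_{\{\text{gap $i$ is a couple}\}}-\tfrac14,\ T_i^{(0)}-\mu_0T_i,\ T_i^{(2)}-\mu_2T_i,\ T_i-1\Big),
\]
and let $S_j=\xi_1+\cdots+\xi_j$.

The vector $\xi_i$ satisfies $|\xi_i|\leq C(1+T_i)$. It is determined by the dots lying between the last mixed gap before dot $i-2$ and the first mixed gap after dot $i+1$, these gaps included. The number of such dots has a geometric tail.

Build the exponential spacing model from $T_1,\ldots,T_n$ and $\Gamma_0,\ldots,\Gamma_{n-1}$, and let $\tilde S_j$ be the corresponding sums. The summands of $S$ and $\tilde S$ agree outside an initial and a final segment, whose lengths have geometric tails and depend only on the colors. Therefore
\begin{equation}
\label{eq:coupling}
\Big\|\max_{j\leq n}|S_j-\tilde S_j|\Big\|_2=O(1).
\end{equation}
With $Y_j=T_1+\cdots+T_j$, we have
\begin{equation}
\label{eq:total}
\tilde S_n=\Big(G_n-\frac n4,\ Y_n(L_{0,n}-\mu_0),\ Y_n(L_{2,n}-\mu_2),\ Y_n-n\Big),
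\end{equation}
and $Y_n$ is independent of $(G_n,L_{0,n},L_{2,n})$. Hence $\E[\tilde S_n]=o(n)$, and so $\E[\xi_i]=0$.

\begin{lemma}
\label{lem:donsker}
The process $(S_{\lfloor xn\rfloor}/\sqrt n)_{0\leq x\leq1}$ converges to a Brownian motion $(W,Z^0,Z^2,B)$ with covariance $\sum_{i\in\Z}\Cov(\xi_0,\xi_i)$. The component $B$ is standard and independent of $(W,Z^0,Z^2)$. The latter has positive definite covariance, and $\Var W_1=\frac{11}{192}$.
\end{lemma}

\begin{proof}
We approximate by finitely dependent sequences, as in~\cite[Section~21]{Bil}. Let $\xi_i^{(m)}$ be the conditional expectation of $\xi_i$ given the variables with indices in $[i-m,i+m]$. Then $\|\xi_i-\xi_i^{(m)}\|_2\leq C2^{-m/2}$.

The differences $\xi_i^{(m+1)}-\xi_i^{(m)}$ are centered, and independent within each class of $i$ modulo $2m+3$. Applying Doob's inequality to each class gives
\[
\Big\|\max_{j\leq n}\Big|\sum_{i=1}^j\big(\xi_i-\xi_i^{(M)}\big)\Big|\Big\|_2\leq C'\sqrt n\sum_{m\geq M}(2m+3)2^{-m/2}.
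\]
The stationary sequence $\xi^{(M)}$ is $2M$-dependent, so it satisfies the multivariate invariance principle. Letting $M\to\infty$ proves the convergence. It also shows, with~\eqref{eq:coupling}, that the limiting covariance is $\lim\Cov(\tilde S_n)/n$.

Corollary~\ref{cor:var} now gives $\Var W_1$. By~\eqref{eq:total} and the independence noted there, the covariances of $Y_n$ with the first three coordinates are $o(n)$. So $B$ is independent of $(W,Z^0,Z^2)$.

For positive definiteness, consider a combination of the first three coordinates of $\tilde S_n$ with coefficients $a,b_0,b_2$, and condition on the pattern and on the $d_i$. By Theorem~\ref{thm:law}, the variables $E_i$ at the peaks are i.i.d.\ $\mathrm{Exp}(1)$. By Lemma~\ref{lem:marks}, increasing $E_i$ by $\varepsilon$ adds $\varepsilon/2$ to each of the two regions adjacent to the type~$0$ region in that peak, and changes no other region in the period. The combination is thus affine in the $E_i$, with coefficients
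\[
-\frac{b_0}8+b_2\Big(\frac j2-\frac38\Big),
\]
where $j$ is the number of these adjacent regions that have type~$2$.

The cases $j=0$ and $j=2$ correspond to the strings of arrows $LLRR$ and $RLRL$. Each has positive probability on the line, because when colors alternate, dot $i$ looks left exactly if $T_i<T_{i+1}$. So each occurs a linear number of times on average. Unless $b_0=b_2=0$, one of the two coefficients is nonzero, and the variance grows linearly. If $b_0=b_2=0$ and $a\neq0$, we use $\Var W_1>0$.
\end{proof}

\subsection{Back to the circle}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
The dots in the upper half circle are $n$ independent uniform points with independent uniform colors. Let $T'$ be a further $\mathrm{Exp}(1)$ variable. We may place these dots at
\[
\frac{T'+Y_i}{2(T'+Y_n)},\qquad0\leq i<n .
\]
This is the periodic model with $T_n$ replaced by $T_n+T'$, and~\eqref{eq:coupling} holds for it for the same reason. With probability tending to $1$, all gaps and regions have length $O(\log n)$ before rescaling. The error terms below are uniform in $x$ and $j$ on this event.

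Let $C_j$ be the number of couples among the first $j$ gaps. Since types $0$ and $2$ alternate, any $j$ consecutive regions contain $j+O(1)$ dots. Hence
\[
F_j^2=C_j+O(1),\qquad F_j^0=C_j+O(1),\qquad F_j^1=j-2C_j+O(1),
\]
and (i) follows from Lemma~\ref{lem:donsker}.

Let $N=N(x)$ be the number of dots in the arc from $1$ to $e^{i\pi x}$. Then $Y_N=xY_n+O(\log n)$, so $N/n\to x$ uniformly in probability, and
\[
\frac{N-xn}{\sqrt n}=\frac{x(Y_n-n)-(Y_N-N)+O(\log n)}{\sqrt n}\longrightarrow xB_1-B_x=:\beta_x .
\]
This is a standard Brownian bridge independent of $(W,Z^0,Z^2)$. Up to $O(1)$, the numbers of regions of types $0$, $1$ and $2$ in the arc are $C_N$, $N-2C_N$ and $C_N$. Writing $C_N-\frac{xn}4=(C_N-\frac N4)+\frac{N-xn}4$ gives (ii).

Finally, with the $T_i^{(k)}$ taken in the periodic model,
\[
2(T'+Y_n)\Big(\ell_{k,n}(\tfrac x2)-\mu_k\frac x2\Big)=\sum_{i=1}^{N}\big(T_i^{(k)}-\mu_kT_i\big)+O(\log n).
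\]
As $Y_n/n\to1$ and the three sums add up to $0$, we obtain (iii). All three limits come from the convergence in Lemma~\ref{lem:donsker}, so they hold jointly.
\end{proof}

\end{document}
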